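\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{An exact critical exponent for random band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the flux transmitted through a disordered slab of thickness $L$ in dimension $d$. The Hamiltonian is a Hermitian block band matrix plus an independent Cauchy potential. We prove that the derivative of the mean conductance with respect to the thickness is exactly minus a second moment of the local voltage on the exit surface. For real symmetric matrices we deduce that, at every energy and coupling, this moment is comparable to the conductance per unit area divided by $L$. Hence, if the conductance is scale invariant, as it is expected to be at the Anderson transition, the first two moments decay as $L^{-(d-1)}$ and $L^{-d}$. The transmitted flux then has correlation dimension exactly one, in every dimension. The method also gives a necessary and sufficient condition for absolutely continuous spectrum. For $d=2$ it shows, with or without time-reversal symmetry, that the typical Green function is negligible compared with its diffusive value.
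\end{abstract}

\section{Introduction}\label{s:1}

A random band matrix (RBM) is indexed by a box in $\Z^d$, and its entries are random up to a distance $W$ from the diagonal and vanish beyond it. Such matrices are expected to display all the features of Anderson localization. The predictions come from the scaling theory \cite{AALR} and from Efetov's sigma-model \cite{Ef}. They include a crossover at size $W^2$ for $d=1$, localization for $d=2$, and a metal-insulator transition for $d\ge3$.

Much of this picture is now proved. For $d=1$, M.~Shcherbina and T.~Shcherbina \cite{SS18} derived the sigma-model from Gaussian block band matrices and obtained the GUE two-point function in its delocalized regime. They later removed the sigma-model approximation \cite{SS21}. Delocalization was proved in \cite{YY,ER}, localization and Poisson statistics in \cite{Dr,FZ}, and the crossover was described in \cite{GR}. For $d\ge2$, delocalization in large finite boxes was obtained in \cite{DYYY,LY}. For the Anderson model with uniform potential, the preprints \cite{OA2,OA3} establish pure point spectrum for $d=2$ and absolutely continuous spectrum at weak disorder for $d\ge3$.

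These results concern one of the two phases, or the one-dimensional crossover. Far less is known about the transition. There the conductance of a cube is expected to be independent of its size, and the wave intensities are expected to be multifractal, with different exponents in the bulk and on a surface \cite{We,EM,Sub}. The exponents have been studied by expansions in $d-2$, by numerics, and by measuring the intensity transmitted through a slab \cite{Fa}. The available rigorous statements are inequalities, such as those of \cite{CCFS,GK}. Apart from the values fixed by normalization and current conservation, we know of no multifractal exponent that has been determined exactly for $d\ge3$.

The aim of this paper is to determine one. We prove an identity between the conductance and the fluctuations of the transmitted flux which needs no small parameter, and therefore remains valid at a critical point.

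Consider a bar whose sites are the points of $\Z\times(\Z/M\Z)^{d-1}\times\{1,\dots,W\}$. Let $\Gamma_j$ be the layer of sites with first coordinate $j$, and let $|\Gamma|=WM^{d-1}$ be its size. Put
\begin{equation}\label{H}
H=H^0+V,\qquad V=\mathrm{diag}\{v_k\}.
\end{equation}
Here $H^0$ is a random Hermitian matrix which couples only equal or adjacent layers, and whose law is invariant under the shift along the bar. Its block from $\Gamma_j$ to $\Gamma_{j+1}$ is denoted by $T_j$. The variables $v_k$ are independent of each other and of $H^0$, with the Cauchy density $\gamma/\pi(v^2+\gamma^2)$, $\gamma>0$.

One example of $H^0$ is the Gaussian block band matrix of \cite{SS18}, or its real analogue, with any $W$ and any coupling. Another is a multiple of the adjacency matrix, for which (\ref{H}) is the Anderson model with Cauchy potential \cite{Ll}. We call $H^0$ \emph{regular} if, for some constant $K$, almost surely
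\begin{equation}\label{reg}
\|H^0\|\le K,\qquad \|T_j^{-1}\|\le K\quad\hbox{for all }j .
\end{equation}
The second example is regular, and stays so if a bounded random potential or a magnetic field is added.

Fix $E\in\mathbb R$. A finite set $C$ of sites represents the sample, and its complement is an absorbing contact. We call the sites of $C$ \emph{closed} and the others \emph{open}. Set
\begin{equation}\label{S}
H_C=H^0+V\one_C-i\gamma\one_{C^c},\quad G_C=(H_C-E)^{-1},\quad
S_C=\one_{C^c}(1+2i\gamma G_C)\one_{C^c}.
\end{equation}
The scattering matrix $S_C$ is unitary on $\ell^2(C^c)$. The Landauer conductance between a set $A$ of open sites and the other open sites is
\begin{equation}\label{cond}
\cg_C(A)=\sum_{x\in A}\ \sum_{y\notin A\cup C}|S_C(y,x)|^2 .
\end{equation}

It is convenient to let the thickness vary continuously. For $s=L+p$, with integer $L\ge0$ and $p\in[0,1)$, let $C_s$ consist of $\Gamma_1,\dots,\Gamma_L$ and of a random subset of $\Gamma_{L+1}$, which contains each site independently with probability $p$. The mean conductance of the slab of thickness $s$ is
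\[
g(s)=\E\,\cg_{C_s}(A_0),\qquad A_0=\bigcup_{j\le0}\Gamma_j .
\]
For a site $k$ of the exit surface $\Gamma_{L+1}$, take $S=S_{C_s\setminus\{k\}}$ and define
\begin{equation}\label{f}
q_k=1-|S(k,k)|^2,\quad
f_k^+=\frac1{q_k}\sum_{x\in A_0}|S(k,x)|^2,\quad
f_k^-=\frac1{q_k}\sum_{x\in A_0}|S(x,k)|^2 .
\end{equation}
All three numbers lie in $[0,1]$. The number $q_k$ is the total conductance of the site $k$, and $q_kf_k^+$ is the transmitted flux absorbed at $k$. The number $f_k^+$ is the reading of a voltage probe at $k$, in the sense of \cite{Bu}, when $A_0$ is held at potential one and all other open sites at zero. The number $f_k^-$ is the same reading for the time-reversed system. For real $H^0$ the two coincide, and we write $f_k$. The natural average over the exit surface is
\begin{equation}\label{av}
\langle X\rangle_s=\frac1{|\Gamma|}\sum_{k\in\Gamma_{L+1}}\E\,\{q_kX_k\}.
\end{equation}

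The first result is an analogue of Hadamard's variational formula.

\begin{theorem}\label{t:1}
For any real or complex $H^0$ and any $d,M,W,E,\gamma$, the function $g$ is continuous, and for non-integer $s$
\begin{equation}\label{Had}
g'(s)=-|\Gamma|\,\langle f^+f^-\rangle_s .
\end{equation}
\end{theorem}

In the real case the right-hand side is a square, and its size is determined by the conductance alone.

\begin{theorem}\label{t:2}
If $H^0$ is real, then for every integer $L\ge2$
\begin{equation}\label{two}
\tfrac14\,g(L)-\varepsilon_L\le|\Gamma|\int_L^{3L}\langle f^2\rangle_s\,ds\le g(L),
\end{equation}
where $\varepsilon_L=|\Gamma|\,\Prob\{\max_{L<j<2L}\|T_j\|>\gamma(L-1)/2\}$.
\end{theorem}

For regular $H^0$ we have $\varepsilon_L=0$ when $L\ge1+2K/\gamma$. For Gaussian band matrices $\varepsilon_L$ is exponentially small in $\gamma^2L^2$, up to a polynomial factor. The constants $1/4$ and $1$ depend on nothing, so (\ref{two}) holds uniformly in the scaling of the coupling used in \cite{SS18}.

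The next theorem identifies the first moment. It also expresses the resistivity and the inverse localization length through the same two moments.

\begin{theorem}\label{t:3}
Let $H^0$ be regular, real or complex. Then $g>0$ and, with constants depending only on $K,\gamma,E$,
\begin{equation}\label{first}
\langle1\rangle_s\asymp1,\qquad \langle f^+\rangle_s\asymp g(s)/|\Gamma|,
\end{equation}
\begin{equation}\label{res}
\frac{|\Gamma|}{g(L)}-\frac{|\Gamma|}{g(0)}\asymp\int_0^L\frac{\langle f^+f^-\rangle_s}{\langle f^+\rangle_s^2}\,ds,
\qquad
\log\frac{g(0)}{g(L)}\asymp\int_0^L\frac{\langle f^+f^-\rangle_s}{\langle f^+\rangle_s}\,ds .
\end{equation}
\end{theorem}

To measure how the flux is spread over the surface, put
\begin{equation}\label{N}
m_1=\frac1{2L}\int_L^{3L}\!\langle f^+\rangle_s\,ds,\quad
m_2=\frac1{2L}\int_L^{3L}\!\langle f^+f^-\rangle_s\,ds,\quad
\mathcal N=|\Gamma|\,\frac{m_1^2}{m_2}.
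\end{equation}
In the real case $\mathcal N$ is the participation number of the flux. If $f$ were constant on $n$ sites with $q_k\asymp1$ and zero elsewhere, we would have $\mathcal N\asymp n$. For $M=L$, the correlation dimension $D_2$ is defined by $\mathcal N\asymp L^{D_2}$. Our main result follows from Theorems \ref{t:1}--\ref{t:3}.

\begin{theorem}\label{t:4}
Let $H^0$ be real and regular, and let $L\ge\max\{2,1+2K/\gamma\}$. Then, for every $d,M,W$,
\begin{equation}\label{main}
c\,L\,\frac{g(3L)^2}{g(L)}\le\mathcal N\le c^{-1}L\,g(L),
\end{equation}
where $c>0$ depends only on $K,\gamma,E$. In particular, fix $K,\gamma,E,W$, take $M=L$, and suppose that along a sequence $L\to\infty$ the conductance is scale invariant:
\begin{equation}\label{crit}
0<c_0\le g(3L)\le g(L)\le c_0^{-1}.
\end{equation}
Then along this sequence
\begin{equation}\label{exp}
m_1\asymp L^{-(d-1)},\qquad m_2\asymp L^{-d},\qquad \mathcal N\asymp L .
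\end{equation}
Thus $D_2=1$ in every dimension. For complex regular $H^0$ the same conclusions hold if in addition $g(3L)\le(1-c_1)g(L)$ for some $c_1>0$, on which the constants may then depend.
\end{theorem}

In a metal, where $g\asymp L^{d-2}$, (\ref{main}) gives $\mathcal N\asymp L^{d-1}$, and the flux fills the surface. At a three-dimensional critical point it is carried, in the sense of the second moment, by about $L$ of the $L^2$ sites. More generally, if $g(L)$ and $g(3L)$ are $L^{y+o(1)}$, then $\mathcal N=L^{1+y+o(1)}$. In the real case H\"older's inequality extends (\ref{exp}) to other moments. The average of $\langle f^r\rangle_s$ over $[L,3L]$ is at least of order $L^{-(d+r-2)}$ for $r\ge2$, and at most of this order for $1\le r\le2$.

\begin{remark}
The bounds (\ref{two}) and (\ref{main}) are unconditional. Condition (\ref{crit}) is the usual characterization of the critical point in the scaling theory \cite{AALR}. We do not prove that a point satisfying it exists for $d\ge3$, so (\ref{exp}) is conditional on it. The Cauchy component may be arbitrarily small, but the proofs need it. The moments carry the weight $q_k$ of (\ref{av}), and we do not claim two-sided bounds for unweighted moments.
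\end{remark}

The argument also applies when the sample grows around a point. In the last two theorems the set of sites is $\Z^d\times\{1,\dots,W\}$, and $\Lambda_L$ is its part over $[-L,L]^d$. The matrix $H^0$ is any Hermitian nearest-neighbour block matrix such that almost surely $\sum_j\|T_j\|^{-1}=\infty$, where $T_j$ is now its block from $\Lambda_j$ to $\Lambda_j^c$. Bounded matrices and Gaussian band matrices have this property.

Fix a site $o\in\Lambda_0$, and let $k_1,k_2,\dots$ be any enumeration of the other sites. Put $S_n=S_{\{k_1,\dots,k_n\}}$ and $t_n=1-|S_n(o,o)|^2$. Then
\[
p_n^+(k)=|S_n(k,o)|^2/t_n,\qquad p_n^-(k)=|S_n(o,k)|^2/t_n
\]
are probability distributions on the open sites $k\neq o$. They are the exit distributions of the wave emitted at $o$ and of its time reverse. Define their overlap by
\begin{equation}\label{O}
\mathcal O=\sum_{n\ge0}\mathcal O_n,\qquad
\mathcal O_n=\frac{p_n^+(k_{n+1})\,p_n^-(k_{n+1})}{1-|S_n(k_{n+1},k_{n+1})|^2},
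\end{equation}
with $\mathcal O_n=\infty$ if $t_n=0$.

\begin{theorem}\label{t:5}
For Lebesgue almost every $E$, with probability one,
\[
\Im\,(H-E-i0)^{-1}(o,o)>0\quad\Longleftrightarrow\quad\mathcal O<\infty .
\]
\end{theorem}

The left-hand condition defines an essential support of the absolutely continuous part of the spectral measure at $o$.

Finally, let $d=2$ and $G_L=G_{\Lambda_L}$. If the hopping blocks of $H^0$ are invertible, the mean total flux $\gamma\sum_{k\notin\Lambda_L}\E|G_L(k,o)|^2$ is a positive number independent of $L$ (see Section \ref{s:6}). In a diffusive metal this flux would be spread over the boundary, and $|G_L(k,o)|^2$ and $|G_L(o,k)|^2$ would typically be of order $1/L$. This never happens.

\begin{theorem}\label{t:6}
Let $d=2$, and let $k$ be a uniformly chosen site of $\Lambda_{L+1}\setminus\Lambda_L$. For any real or complex $H^0$, any $W,E,\gamma$, and all $\varepsilon>0$, $R\ge2$,
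\[
\frac1{\log R}\sum_{L=1}^R\frac1L\,\Prob\big\{L\,|G_L(k,o)G_L(o,k)|>\varepsilon\big\}\le \frac{c_2}{(\varepsilon^2\gamma^4\log R)^{1/5}},
\]
where $c_2$ is an absolute constant.
\end{theorem}

This is a statement of Mermin--Wagner type, valid at all scales in the symmetry class of \cite{SS18}. It is much weaker than localization. For two-dimensional complex band matrices we prove neither localization nor the absence of absolutely continuous spectrum.

Several ideas below come from earlier work. The exact averaging over a Cauchy potential is due to Lloyd \cite{Ll}. The formula for closing a site (Proposition \ref{p:2}) and the decrease of the Dirichlet form (Lemma \ref{l:D}) appear in \cite{OA2}, where open sites are thinned out in the bulk. Here they are closed along a moving surface. For a thin wire with isotropic scattering, the counterpart of (\ref{Had}) is the first moment equation of the DMPK theory \cite{Do,MPK}. The exponent $d$ in (\ref{exp}) has an analogue in classical critical phenomena, where the operator that displaces a boundary has dimension $d$ \cite{BC}. Theorem \ref{t:5} is modelled on the overlap criterion for directed polymers \cite{CH,CSY}, and its martingale resembles the one used for the $H^{2|2}$ model in \cite{SZ}.

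Section \ref{s:2} sets up the scattering representation. Theorem \ref{t:1} is derived in Section \ref{s:3}, and Theorem \ref{t:2} in Section \ref{s:4}. Section \ref{s:5} contains the proofs of Theorems \ref{t:3} and \ref{t:4}, and Section \ref{s:6} those of Theorems \ref{t:5} and \ref{t:6}. Two standard facts are recalled in the Appendix.

\subsection{Notation}
\begin{itemize}
\item $a\asymp b$ means that $a/b$ lies between two positive constants independent of $L$, $M$ and $s$.
\item $\psi_X$ is the restriction of a vector $\psi$ to a set $X$ of sites, $\psi_j=\psi_{\Gamma_j}$, and $H^0_X$ is the restriction of $H^0$ to $\ell^2(X)$.
\item $\F_C$ is the $\sigma$-algebra generated by $H^0$ and $\{v_k\}_{k\in C}$.
\item For any $C$ and any open site $k$ we write $q_k=1-|S_C(k,k)|^2$.
\item If $q_k=0$, the other entries of the $k$-th row and column of $S_C$ vanish. The resulting fractions $0/0$ are read as $0$.
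\end{itemize}

\section{Scattering representation}\label{s:2}

The operators $H^0$ and $H$, and the restrictions of $H^0$ to half-bars, are essentially self-adjoint on finitely supported vectors (see the Appendix). We identify them with their closures.

\begin{proposition}\label{p:1}
With probability one, for every finite $C$ the operator $H_C-E$ has a bounded inverse and $S_C$ is unitary. If $H^0$ is real, $S_C$ is symmetric. On the bar, $\cg_C(A_0)\le|\Gamma|$ whenever $C\cap A_0=\emptyset$.
\end{proposition}

\begin{proof}
The operator $H_C-E$ is a finite rank perturbation of the invertible operator $H^0-E-i\gamma$, so it suffices to check injectivity. If $(H_C-E)\psi=0$, then
\[
0=\Im(\psi,(H_C-E)\psi)=-\gamma\|\psi_{C^c}\|^2 .
\]
Hence $\psi$ is supported in $C$ and is annihilated by the $C\times C$ submatrix of $H-E$. The determinant of this submatrix is a nonzero polynomial in $\{v_k\}_{k\in C}$, so it is almost surely nonzero, and $\psi=0$.

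With $P=\one_{C^c}$ and $G=G_C$, the resolvent identity gives
\begin{equation}\label{Ward}
G-G^*=2i\gamma\,G^*PG=2i\gamma\,GPG^* .
\end{equation}
Therefore $S_C^*S_C=P+2i\gamma P(G-G^*)P+4\gamma^2PG^*PGP=P$, and likewise $S_CS_C^*=P$. For real $H^0$ the matrices $H_C$ and $G_C$ are symmetric.

For the last assertion put $G^-=(H^0_{A_0}-E-i\gamma)^{-1}$. Removing the coupling between $\Gamma_0$ and $\Gamma_1$ and using the resolvent identity, we obtain
\[
G_C(y,x)=-(G_CT_0G^-)(y,x),\qquad x\in A_0,\quad y\notin A_0 .
\]
Thus the block of $S_C$ in (\ref{cond}) is a contraction of rank at most $|\Gamma|$.
\end{proof}

\begin{proposition}\label{p:2}
Let $k\notin C$, $G=G_C$, $S=S_C$, and
\[
u=\frac{v_k+i\gamma}{v_k-i\gamma},\qquad \omega=\frac{u}{1-uS(k,k)} .
\]
Then, for all sites $x,y$ in the first formula and all $x,y\notin C\cup\{k\}$ in the second,
\begin{align}
G_{C\cup\{k\}}(x,y)&=G(x,y)+2i\gamma\,\omega\,G(x,k)G(k,y),\label{clG}\\
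S_{C\cup\{k\}}(x,y)&=S(x,y)+\omega\,S(x,k)S(k,y).\label{clS}
\end{align}
Given $\F_C$, the variable $u$ is uniform on the unit circle. If $q_k>0$, then
\begin{equation}\label{om}
\E\{\omega\,|\,\F_C\}=0,\qquad \E\{|\omega|^2\,|\,\F_C\}=1/q_k .
\end{equation}
\end{proposition}

\begin{proof}
Closing $k$ adds $\zeta=v_k+i\gamma$ to one diagonal entry. This changes $G(x,y)$ by $-\zeta\,G(x,k)G(k,y)/(1+\zeta G(k,k))$. Since $S(k,k)=1+2i\gamma G(k,k)$, we have
\[
1+\zeta G(k,k)=-\frac{(v_k-i\gamma)(1-uS(k,k))}{2i\gamma},\qquad
\frac{\zeta}{1+\zeta G(k,k)}=-2i\gamma\,\omega .
\]
This proves (\ref{clG}) and (\ref{clS}). A Cauchy variable can be written as $v_k=\gamma\cot(\theta/2)$ with $\theta$ uniform, and then $u=e^{i\theta}$. Finally, (\ref{om}) follows from the expansion $\omega=\sum_{n\ge1}u^nS(k,k)^{n-1}$.
\end{proof}

If $q_k=0$, closing $k$ does not change the other entries of $S$. In all cases, each entry of $S$ between sites that remain open is a bounded martingale as further sites are closed.

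\section{Derivation of the variational formula}\label{s:3}

\begin{lemma}\label{l:loss}
Let $A$ be a set of open sites with $\cg_C(A)<\infty$, let $k\notin A\cup C$, and let $S=S_C$. Then
\[
\E\{\cg_{C\cup\{k\}}(A)\,|\,\F_C\}=\cg_C(A)-\frac1{q_k}\sum_{x\in A}|S(k,x)|^2\sum_{y\in A}|S(y,k)|^2 .
\]
In particular, closing a site outside $A$ does not increase the mean conductance.
\end{lemma}

\begin{proof}
Write $S'=S_{C\cup\{k\}}$. By unitarity, the term $x$ in (\ref{cond}) equals $1-\|\one_AS\delta_x\|^2$ before $k$ is closed, and $1-\|\one_AS'\delta_x\|^2$ afterwards. By (\ref{clS}),
\[
\one_AS'\delta_x=\one_AS\delta_x+\omega\,S(k,x)\,\one_AS\delta_k .
\]
Hence (\ref{om}) gives
\[
\E\{\|\one_AS'\delta_x\|^2\,|\,\F_C\}=\|\one_AS\delta_x\|^2+q_k^{-1}|S(k,x)|^2\,\|\one_AS\delta_k\|^2 .
\]
It remains to subtract both sides from one and sum over $x\in A$.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}
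For $p\in[0,1]$ we have
\[
g(L+p)=\sum_{D\subset\Gamma_{L+1}}p^{|D|}(1-p)^{|\Gamma|-|D|}\,\E\,\cg_{C_L\cup D}(A_0).
\]
The coefficients are finite by Proposition \ref{p:1}. So $g$ is continuous, and it is a polynomial between consecutive integers. Differentiation in $p$ gives Russo's formula
\[
g'(s)=\sum_{k\in\Gamma_{L+1}}\E\big\{\cg_{C_s\cup\{k\}}(A_0)-\cg_{C_s\setminus\{k\}}(A_0)\big\}.
\]
By Lemma \ref{l:loss} and (\ref{f}), the $k$-th term is $-\E\{q_kf_k^+f_k^-\}$. This is (\ref{Had}). $\square$

\section{Proof of Theorem \ref{t:2}}\label{s:4}

By Theorem \ref{t:1}, the middle expression in (\ref{two}) equals $g(L)-g(3L)$. The upper bound follows, and the lower bound reduces to
\begin{equation}\label{drop}
g(3L)\le\tfrac34\,g(L)+\varepsilon_L .
\end{equation}
To prove (\ref{drop}) we compare the slab with two slabs in series, separated by an open region.

In this section $H^0$ is real, so $S_C$ is symmetric. For a bounded real function $\varphi$ on the sites, set
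\[
Q_C(\varphi)=\frac12\sum_{x,y\notin C}|S_C(x,y)|^2(\varphi_x-\varphi_y)^2 .
\]

\begin{lemma}\label{l:D}
If $Q_C(\varphi)<\infty$ and $k\notin C$, then $\E\{Q_{C\cup\{k\}}(\varphi)\,|\,\F_C\}\le Q_C(\varphi)$.
\end{lemma}

\begin{proof}
We may assume $q_k>0$. By unitarity, $\mu_x=|S_C(x,k)|^2/q_k$ is a probability distribution on the open sites $x\ne k$. Formulas (\ref{clS}), (\ref{om}) and the symmetry of $S_C$ give
\[
\E\{|S_{C\cup\{k\}}(x,y)|^2\,|\,\F_C\}=|S_C(x,y)|^2+q_k\mu_x\mu_y .
\]
The terms of $Q_C(\varphi)$ that contain $k$ disappear when $k$ is closed. So the conditional mean of the change in $Q$ is
\[
\frac{q_k}2\sum_{x,y}\mu_x\mu_y(\varphi_x-\varphi_y)^2-q_k\sum_x\mu_x(\varphi_x-\varphi_k)^2
=-q_k\Big(\sum_x\mu_x\varphi_x-\varphi_k\Big)^2\le0 .
\]
\end{proof}

Divide the bar into five parts:
\[
A=A_0,\quad C'=\bigcup_{j=1}^{L}\Gamma_j,\quad N=\bigcup_{j=L+1}^{2L}\Gamma_j,\quad
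C''=\bigcup_{j=2L+1}^{3L}\Gamma_j,\quad B=\bigcup_{j>3L}\Gamma_j .
\]
Let $C=C'\cup C''$. For distinct $X,Y\in\{A,N,B\}$ put
\[
\cg_{XY}=\sum_{x\in X,\,y\in Y}|S_C(y,x)|^2=\cg_{YX}.
\]
These numbers are finite, since $N$ is finite and $\cg_{AB}\le\cg_C(A)\le|\Gamma|$.

\begin{lemma}\label{l:leak}
Let $K_L=\max_{L<j<2L}\|T_j\|$. Then $\gamma(L-1)\,\cg_{AB}\le K_L\,\cg_{AN}$.
\end{lemma}

\begin{proof}
Fix $x\in A$, put $\psi=2i\gamma G_C\delta_x$, and let $L<j<2L$. Denote by $\chi$ the indicator of the layers to the right of $\Gamma_j$. Its commutator with $H^0$ has finite rank, so $\chi\psi$ belongs to the domain of $H_C$. The imaginary part of the identity $(\chi\psi,(H_C-E)\psi)=0$ reads
\[
\gamma\,\|\chi\psi_{C^c}\|^2=\Im(\psi_{j+1},T_j\psi_j).
\]
The left-hand side is at least $\gamma\|\psi_B\|^2$. The right-hand side is at most $K_L(\|\psi_j\|^2+\|\psi_{j+1}\|^2)/2$. Summing over the $L-1$ values of $j$, we get
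\[
\gamma(L-1)\|\psi_B\|^2\le K_L\|\psi_N\|^2 .
\]
On $N\cup B$ we have $\psi(y)=S_C(y,x)$, so summation over $x\in A$ proves the lemma.
\end{proof}

Take $\varphi=0$ on $A$, $\varphi=1/2$ on $N$ and $\varphi=1$ on $B$. Then
\[
Q_C(\varphi)=\tfrac14\cg_{AN}+\tfrac14\cg_{NB}+\cg_{AB}
=\tfrac14\cg_C(A)+\tfrac14\cg_C(B)+\tfrac12\cg_{AB},
\]
while $Q_{C\cup N}(\varphi)=\cg_{C_{3L}}(A_0)$. Closing the sites of $N$ one at a time and applying Lemma \ref{l:D}, we obtain
\begin{equation}\label{ser}
g(3L)\le\tfrac14\,\E\,\cg_C(A)+\tfrac14\,\E\,\cg_C(B)+\tfrac12\,\E\,\cg_{AB}.
\end{equation}

By Lemma \ref{l:loss},
\[
\E\,\cg_C(A)\le\E\,\cg_{C'}(A)=g(L),\qquad \E\,\cg_C(B)\le\E\,\cg_{C''}(B).
\]
Since $S_{C''}$ is symmetric, $\cg_{C''}(B)=\cg_{C''}\big(\bigcup_{j\le2L}\Gamma_j\big)$. By shift invariance this variable has mean $g(L)$.

On the event $K_L\le\gamma(L-1)/2$, Lemma \ref{l:leak} gives $\cg_{AB}\le\cg_C(A)/2$. On its complement we use $\cg_{AB}\le|\Gamma|$. Hence $\E\,\cg_{AB}\le g(L)/2+\varepsilon_L$. Substituting these three bounds into (\ref{ser}) gives (\ref{drop}). $\square$

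\section{Proofs of Theorems \ref{t:3} and \ref{t:4}}\label{s:5}

Assume (\ref{reg}) and let $s=L+p$. Put
\[
\Omega=\bigcup_{j\ge L+2}\Gamma_j,\qquad
\kappa=\max\big\{K/\gamma,\ K(K+|E|+\gamma)\big\}^2 .
\]

\begin{lemma}\label{l:ell}
Let $C\cap\Omega=\emptyset$, $x\notin\Omega$ and $\psi=G_C\delta_x$. Then
\[
\kappa^{-1}\|\psi_{L+1}\|^2\le\|\psi_\Omega\|^2\le\kappa\,\|\psi_{L+1}\|^2 .
\]
\end{lemma}

\begin{proof}
On $\Omega$ the equation for $\psi$ is $(H^0_\Omega-E-i\gamma)\psi_\Omega=-T_{L+1}\psi_{L+1}$. The operator on the left has norm at most $K+|E|+\gamma$, and its inverse has norm at most $1/\gamma$. Both $T_{L+1}$ and its inverse have norm at most $K$.
\end{proof}

\subsection{Proof of Theorem \ref{t:3}}
For $k\notin A_0$ define the intensity
\[
I(k)=4\gamma^2\sum_{x\in A_0}|G_{C_s}(k,x)|^2,
\]
and put $I=\sum_{k\in\Gamma_{L+1}}I(k)$. The conductance is the sum of $I(k)$ over $\Omega$ and over the open sites of $\Gamma_{L+1}$. By Lemma \ref{l:ell},
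\begin{equation}\label{gI}
\kappa^{-1}I\le\cg_{C_s}(A_0)\le(1+\kappa)I .
\end{equation}

Fix $k\in\Gamma_{L+1}$, and let $G$ and $S$ correspond to the set $C_s\setminus\{k\}$. Applying Lemma \ref{l:ell} with $x=k$, we get
\begin{equation}\label{qlow}
q_k\ge4\gamma^2\sum_{y\in\Omega}|G(y,k)|^2\ge\frac{4\gamma^2}{\kappa}|G(k,k)|^2=\frac1\kappa\,|S(k,k)-1|^2 .
\end{equation}
If $k\notin C_s$, then $I(k)=q_kf_k^+$. If $k\in C_s$, then (\ref{clG}) gives
\[
I(k)=q_kf_k^+\,|1+\omega(S(k,k)-1)|^2 .
\]
By (\ref{om}) and (\ref{qlow}), the mean of the last factor over $v_k$ is $1+|S(k,k)-1|^2/q_k$, which lies in $[1,1+\kappa]$. Therefore
\[
|\Gamma|\langle f^+\rangle_s\le\E I\le(1+\kappa)|\Gamma|\langle f^+\rangle_s .
\]
Together with (\ref{gI}) this proves the second relation in (\ref{first}).

For the first relation, recall that $q_k\le1$. The martingale property gives $\E\{G(k,k)\,|\,H^0\}=G_\emptyset(k,k)$, and by the spectral theorem
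\[
\Im G_\emptyset(k,k)\ge\frac{\gamma}{(K+|E|)^2+\gamma^2}.
\]
Hence (\ref{qlow}) and Jensen's inequality bound $\E q_k$ from below by a positive constant.

To see that $g>0$, suppose that $\cg_{C_s}(A_0)=0$, and take $\psi=G_{C_s}\delta_x$ with $x\in\Gamma_0$. Then $\psi$ vanishes on $\Omega$. Since the blocks $T_j$ are invertible, the equations on the layers $\Gamma_{L+2},\dots,\Gamma_1$ show in turn that $\psi_{L+1}=\dots=\psi_0=0$. But (\ref{Ward}) gives $\Im\psi(x)=\gamma\|\psi_{C_s^c}\|^2$, so $\psi$ vanishes on all open sites as well. The equation at $x$ then reads $0=1$, a contradiction.

Finally, by (\ref{Had}),
\[
\Big(\frac{|\Gamma|}{g}\Big)'=\frac{\langle f^+f^-\rangle_s}{(g/|\Gamma|)^2},\qquad
-(\log g)'=\frac{\langle f^+f^-\rangle_s}{g/|\Gamma|}.
\]
Inserting (\ref{first}) and integrating, we obtain (\ref{res}). $\square$

\subsection{Proof of Theorem \ref{t:4}}
The function $g$ is nonincreasing by Theorem \ref{t:1}. So (\ref{first}) gives, with $c'>0$ depending only on $K,\gamma,E$,
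\begin{equation}\label{m1}
c'\,g(3L)\le|\Gamma|\,m_1\le g(L)/c' .
\end{equation}
For $L\ge1+2K/\gamma$ we have $\varepsilon_L=0$, and Theorem \ref{t:2} gives
\begin{equation}\label{m2}
\frac{g(L)}{8L}\le|\Gamma|\,m_2\le\frac{g(L)}{2L}.
\end{equation}
Substituting (\ref{m1}) and (\ref{m2}) into (\ref{N}) proves (\ref{main}). If $M=L$, then $|\Gamma|=WL^{d-1}$, and under (\ref{crit}) the same two estimates give (\ref{exp}).

In the complex case (\ref{m1}) is unchanged. By Theorem \ref{t:1},
\[
2L|\Gamma|\,m_2=g(L)-g(3L)\in[\,c_1g(L),\,g(L)\,],
\]
which replaces (\ref{m2}). $\square$

\section{Proofs of Theorems \ref{t:5} and \ref{t:6}}\label{s:6}

The results of Section \ref{s:2}, apart from the bound on $\cg_C(A_0)$, do not use the geometry of the bar. They hold on $\Z^d$ with the same proofs.

\subsection{Proof of Theorem \ref{t:5}}
Put $r_n=S_n(o,o)$ and $\F_n=\F_{\{k_1,\dots,k_n\}}$. By Proposition \ref{p:2}, $r_n$ is a martingale in the closed unit disc. It converges almost surely to a limit $r_\infty$, and it stays constant once $t_n=0$. While $t_n>0$,
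\begin{equation}\label{var}
\E\{|r_{n+1}-r_n|^2\,|\,\F_n\}=t_n^2\,\mathcal O_n .
\end{equation}

We first show that almost surely $|r_\infty|<1$ if and only if $\mathcal O<\infty$. The sum of the conditional variances (\ref{var}) has mean at most one, so it is almost surely finite. If $|r_\infty|<1$, then $\inf_nt_n>0$, and hence $\mathcal O<\infty$.

For the converse, put $D_n=(r_{n+1}-r_n)/t_n$ when $t_n>0$, and $D_n=0$ otherwise. Then
\[
t_{n+1}=t_n(1-\xi_n),\qquad \xi_n=2\Re(\bar r_nD_n)+t_n|D_n|^2 .
\]
When $t_n>0$, the variable $D_n$ has conditional mean zero and conditional variance $\mathcal O_n$. By Lemma \ref{l:mart}, almost surely on $\{\mathcal O<\infty\}$ the series $\sum\bar r_nD_n$ and $\sum|D_n|^2$ converge. So $\sum\xi_n$ and $\sum\xi_n^2$ converge. On this event all $t_n$ are positive, so no factor $1-\xi_n$ vanishes. The product $\prod(1-\xi_n)$ therefore has a positive limit, and $|r_\infty|<1$.

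It remains to identify $r_\infty$. For $\Im z>0$ let $r_n(z)$ be defined as $r_n$, with $z$ in place of $E$, and put
\[
r(z)=1+2i\gamma\,\big(H^0+V\one_{\{o\}^c}-i\gamma\one_{\{o\}}-z\big)^{-1}(o,o).
\]
Formula (\ref{clS}) holds for such $z$, and all diagonal entries of the scattering matrices have modulus less than one. So $r_n(z)$ is a bounded martingale.

On each finitely supported vector, the operators defining $r_n(z)$ eventually coincide with the one defining $r(z)$. These vectors form a core for the latter operator, and the resolvents are bounded by $1/\Im z$. Hence the resolvents converge strongly, $r_n(z)\to r(z)$, and
\[
r_n(z)=\E\{r(z)\,|\,\F_n\}.
\]
By the theorems of Fatou and Fubini, for almost every $E$ the limit $r(E+i0)$ exists almost surely. Also $r_n(E+i\eta)\to r_n$ as $\eta\downarrow0$, by Proposition \ref{p:1}. Dominated convergence gives $r_n=\E\{r(E+i0)\,|\,\F_n\}$, and so $r_\infty=r(E+i0)$.

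By the Schur complement formula there is a function $w(z)$, independent of $v_o$, such that
\[
(H-z)^{-1}(o,o)=\frac1{v_o-w(z)},\qquad r(z)=\frac{w(z)-i\gamma}{w(z)+i\gamma}.
\]
If $|r_\infty|<1$, then $w(E+i0)$ lies in the open upper half-plane, and the Green function has a positive imaginary part. If $|r_\infty|=1$, then $w(E+i0)$ is real or infinite. It almost surely differs from $v_o$, so the imaginary part vanishes. $\square$

\subsection{Proof of Theorem \ref{t:6}}
Put $\Lambda_L'=\Lambda_L\setminus\{o\}$, $S^L=S_{\Lambda'_L}$ and $\partial_L=\Lambda_{L+1}\setminus\Lambda_L$. Note that $|\partial_L|\ge8L$.

Condition on $\F_{\Lambda_L'}$ and let $k\in\partial_L$. By the martingale property and (\ref{clS}), the conditional mean of $S^{L+1}(o,o)-S^L(o,o)$ given also $v_k$ is $\omega_kS^L(o,k)S^L(k,o)$. Here $\omega_k$ is the variable of Proposition \ref{p:2}. For different $k$ these conditional means are centred and independent, hence orthogonal. Bessel's inequality, (\ref{om}) and $q_k\le1$ give
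\[
\E\,|S^{L+1}(o,o)-S^L(o,o)|^2\ge\sum_{k\in\partial_L}\E\,|S^L(o,k)S^L(k,o)|^2 .
\]
Since $S^L(o,o)$ is a martingale in the unit disc,
\begin{equation}\label{sum}
\sum_{L\ge1}\sum_{k\in\partial_L}\E\,|S^L(o,k)S^L(k,o)|^2\le1 .
\end{equation}

Now close the site $o$. By (\ref{clG}), with the variable $u$ corresponding to $v_o$,
\[
G_L(k,o)G_L(o,k)=-\frac{S^L(k,o)S^L(o,k)}{4\gamma^2}\Big(\frac{1-u}{1-uS^L(o,o)}\Big)^2 .
\]
For $\rho\in[0,1]$ we have $|1-\rho e^{i\theta}|\ge|\sin(\theta/2)|$. So, for any $\delta>0$, the event $|1-uS^L(o,o)|<\delta$ has probability at most $\delta$. Outside this event
\[
|G_L(k,o)G_L(o,k)|\le(\gamma\delta)^{-2}\,|S^L(k,o)S^L(o,k)| .
\]
Chebyshev's inequality now gives, for a uniform $k\in\partial_L$,
\[
\frac1L\,\Prob\big\{L|G_L(k,o)G_L(o,k)|>\varepsilon\big\}\le\frac\delta L+
\frac1{8\varepsilon^2\gamma^4\delta^4}\sum_{k\in\partial_L}\E\,|S^L(o,k)S^L(k,o)|^2 .
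\]
Sum over $L\le R$, use (\ref{sum}), and choose $\delta=(\varepsilon^2\gamma^4\log R)^{-1/5}$. This proves the theorem. $\square$

\smallskip
We finish by checking the claim about the mean flux made before Theorem \ref{t:6}. Let the hopping blocks be invertible. A finitely supported solution of $(H_{\Lambda_L'}-E)\psi=\delta_o$ would have its rightmost column at $-1$ and its leftmost column at $+1$, which is impossible. So $|S^L(o,o)|<1$, and (\ref{om}) applies at $o$. Then (\ref{Ward}) and the martingale property give
\[
\gamma\sum_{k\notin\Lambda_L}\E|G_L(k,o)|^2=\E\,\Im G_L(o,o)=\E\,\Im G_\emptyset(o,o)>0 .
\]

\section{Appendix}

\subsection{Self-adjointness}
We recall Carleman's criterion. Suppose that $\sum_j\|T_j\|^{-1}$ diverges in each infinite direction. On the bar this holds almost surely, by shift invariance and Poincar\'e recurrence. Let $D$ be a real diagonal matrix, and let $\psi\in\ell^2$ solve $(H^0+D-z)\psi=0$ with $\Im z\neq0$.

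Take the scalar product with the restriction of $\psi$ to finitely many consecutive layers, or to $\Lambda_j$ in the case of $\Z^d$. The imaginary part bounds $|\Im z|$ times the squared norm of this restriction by the boundary terms $\|T_j\|\,\|\psi_j\|\,\|\psi_{j+1}\|$, where on $\Z^d$ the layers are the shells $\Lambda_j\setminus\Lambda_{j-1}$. Since $\sum_j\|\psi_j\|\,\|\psi_{j+1}\|<\infty$, these terms tend to zero along a subsequence. Hence $\psi=0$, and $H^0+D$ is essentially self-adjoint. The same proof applies to a half-bar.

\subsection{A martingale lemma}
\begin{lemma}\label{l:mart}
Let $\mathcal O_n\in[0,\infty]$ and $a_n$ be $\F_n$-measurable, with $|a_n|\le1$. Let $D_n$ be $\F_{n+1}$-measurable, with conditional mean zero and conditional variance $\mathcal O_n$ whenever $\mathcal O_n<\infty$. Then $\sum a_nD_n$ and $\sum|D_n|^2$ converge almost surely on $\{\sum\mathcal O_n<\infty\}$.
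\end{lemma}

\begin{proof}
Let $\chi_n$ be the indicator of $\{\mathcal O_0+\dots+\mathcal O_n\le b\}$, which is $\F_n$-measurable. Then $\E\sum\chi_n|D_n|^2\le b$, and the partial sums of $\sum\chi_na_nD_n$ form a martingale bounded in $L^2$. So both series converge almost surely on $\{\sum\mathcal O_n\le b\}$. Let $b\to\infty$ through the integers.
\end{proof}

\end{document}
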